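\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\wto}{\rightharpoonup}

\title[Homogenization of pinned vortices, one hole at a time]
{Homogenization of multiple Ginzburg-Landau vortices pinned by small
holes, one hole at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berlyand and Rybalko on the
homogenized vorticity of a superconductor with many small holes. A
minimizer is compared only with configurations in which the degree of one
hole is changed by one. Together with the flux balance around that hole,
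this shows that each degree is asymptotically an integer nearest to a
multiple of the local field deficit. This rule identifies the limiting
vorticity, and the maximum principle then gives the nested subdomains of
increasing multiplicity. The argument uses no corrector, Young measures,
recovery sequence or dual problem, and it covers local as well as global
minimizers. The $\Gamma$-convergence of the energies is recovered
separately from the same flux balance.
\end{abstract}

\maketitle

\section{Introduction}

A superconductor dissipates energy when its vortices move, and one way to
hold them in place is to perforate the sample. Unlike a vortex in the bulk,
a hole can carry several flux quanta \cite{MS}. Berlyand and Rybalko
\cite{BR} found a scaling of the holes and of the applied field in which the
number of quanta per hole increases in steps, on nested subdomains, towards
the interior of the sample. The purpose of this work is to give a simpler
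proof of their result.

We first recall the mathematical context. Pinning by an inclusion was
analyzed in \cite{LM}, by finitely many holes in \cite{AB}, and by shrinking
inclusions in \cite{DM}. A homogenized vorticity for an oscillating pinning
term was derived in \cite{ASS}. The physics of the nested structure of
\cite{BR} is discussed in \cite{IRVB}. Apart from \cite{BR}, the work
closest to ours is \cite{BGIR}, which treats a fixed number of shrinking
holes. There the holes decouple at leading order, and an expansion of the
energy shows that the minimizing degrees are the integers nearest to
explicit numbers. We obtain a rule of this kind when the number of holes
diverges and their interaction contributes at leading order.

The setting is that of \cite{BR}. Let $\Omega\subset\R^2$ be a bounded
simply connected domain. Let $\Pi_j\subset\Omega$, $j=1,\dots,N_\ve$, be
cells of a square lattice of period $\ve$, with centers $a_j$, whose union
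$Q_\ve$ satisfies $|\Omega\setminus Q_\ve|\to0$ as $\ve\to0$. Removing the
closed disks $\omega_j$ with centers $a_j$ and radius $\rho$ gives the
perforated domain $\Omega_\ve$. The radius and the applied field are
\[
 \rho=e^{-\gamma/\ve^2},\qquad h_{ext}=\sigma/\ve^2,
\]
with fixed $\gamma,\sigma>0$. One minimizes
\begin{equation}\label{F}
 F_\ve(u,A)=\frac12\int_{\Omega_\ve}|\nabla u-iAu|^2\,dx
 +\frac12\int_\Omega(\curl A-h_{ext})^2\,dx
\end{equation}
over $u\in H^1(\Omega_\ve;S^1)$ and $A\in H^1(\Omega;\R^2)$. If $d_j$ is the
degree of a minimizer $u$ on $\partial\omega_j$, the problem is to find the
limit of the vorticity
\[
 \zeta^\ve=\ve^2\sum_j d_j\,\delta_{a_j}.
\]

Let $V_\ve$ be the space of functions $v\in H^1_0(\Omega)$ that equal a
constant $v_j$ on each $\omega_j$. A tuple of integers $d=\{d_j\}$ induces
the magnetic field $h^\ve\in h_{ext}+V_\ve$ defined by
\begin{equation}\label{London}
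 \int_\Omega(\nabla h^\ve\cdot\nabla v+h^\ve v)\,dx=2\pi\sum_j d_jv_j
 \qquad\forall v\in V_\ve .
\end{equation}
The minimum of $F_\ve$ among pairs with degrees $d$ is
\begin{equation}\label{E}
 E_\ve(d)=\frac12\int_\Omega
 \bigl(|\nabla h^\ve|^2+(h^\ve-h_{ext})^2\bigr)\,dx .
\end{equation}
This reduction is standard \cite{AB}; its proof is recalled in the Appendix.
Thus the degrees of minimizers of \eqref{F} are the minimizers of $E_\ve$
over $\Z^{N_\ve}$. These exist, since $E_\ve$ is a quadratic polynomial with
positive definite leading part.

The main result of \cite{BR} is that, for minimizers, $\zeta^\ve$ converges
to the unique minimizer $D$ of a convex functional $E_0$, and that $D$ has
the nested structure described above. These are Theorems \ref{T:main} and
\ref{T:nested} below. The proof in \cite{BR} constructs a corrector,
establishes strong $H^1$ convergence, and expands the energy. It then proves
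$\Gamma$-convergence, using Young measures for the lower bound and a
mesoscale construction for the upper bound. Finally it passes to a dual
problem, which is studied through a sequence of obstacle problems.

Our proof rests on two estimates, each concerning a single hole. Let
$w=\sigma-\ve^2h^\ve$ be the rescaled field deficit and $w_j$ its value in
$\omega_j$. By the flux balance, the deficit in the cell around the hole is
approximately $w_j+\gamma d_j$ (Lemma \ref{L:flux}). If changing $d_j$ by
$\pm1$ does not lower the energy, then $|w_j|\le\gamma/2+o(1)$ (Lemma
\ref{L:flip}). So $d_j$ is asymptotically an integer nearest to $w/\gamma$.
In the limit this rule is the optimality condition for $E_0$, and it
displays the nested subdomains as superlevel sets of $w$. The limit of the
energies is never needed. In order to recover all three theorems of
\cite{BR}, we add a short independent proof of $\Gamma$-convergence
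(Theorem \ref{T:Gamma}).

No result of \cite{BR} is assumed, but the test functions and the cell
Poincar\'e inequality of Section \ref{S:flux} are the ones used there.
Logarithmic test functions at this critical hole size are familiar from
\cite{CM}. Testing a ground state against changes at single sites is a
classical device in the theory of the Coulomb glass \cite{ES}.

\section{Flux balance and compactness results}\label{S:flux}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product
and norm of $H^1(\Omega)$, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$.
Integrals are over $\Omega$ unless indicated otherwise. The period $\ve$ is
small, and constants $C$ do not depend on it.

Let $D^\ve$ be the step function equal to $d_j$ on $\Pi_j$ and to zero
outside $Q_\ve$. In the same way, $\hat v$ is the step function with values
$v_j$, for $v\in V_\ve$. In terms of $w^\ve=\sigma-\ve^2h^\ve\in V_\ve$ and
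$\tilde E_\ve=\ve^4E_\ve$, equations \eqref{London} and \eqref{E} become
\begin{equation}\label{weak}
 \langle w^\ve,v\rangle=\sigma\int v-2\pi\int D^\ve\hat v
 \quad\forall v\in V_\ve,
 \qquad\quad \tilde E_\ve(d)=\frac12\|w^\ve\|^2 .
\end{equation}
For $T\in L^2(\Omega)$ let $w[T]\in H^1_0(\Omega)$ be the solution of
$-\Delta w+w=\sigma-2\pi T$.

For $r>\rho$ put
\[
 \psi_{j,r}(x)=\Bigl(\log\frac{r}{\max\{|x-a_j|,\rho\}}\Bigr)_+ .
\]
Extend $v\in V_\ve$ by zero, and let $m_{j,r}(v)$ be its mean over the circle
$|x-a_j|=r$. In polar coordinates $(s,\vartheta)$ about $a_j$ we find
\begin{equation}\label{log}
 \int_{\R^2}\nabla v\cdot\nabla\psi_{j,r}
 =-\int_0^{2\pi}\!\!\int_\rho^r\partial_sv\,ds\,d\vartheta
 =2\pi\bigl(v_j-m_{j,r}(v)\bigr).
\end{equation}
This identity will be used twice: with $r=\ve/2$ and with
$r=\operatorname{diam}\Omega$.

\begin{lemma}[flux balance]\label{L:flux}
Let $\gamma_\ve=\ve^2\log(\ve/(2\rho))$, so that $\gamma_\ve\to\gamma$. For
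every tuple $d$, the step function $z^\ve=\hat w^\ve+\gamma_\ve D^\ve$
satisfies
\[
 \|z^\ve-w^\ve\|_{L^2(Q_\ve)}\le C\ve\,(1+\|w^\ve\|).
\]
In particular, $\|z^\ve\|_2\le C(1+\|w^\ve\|)$.
\end{lemma}

\begin{proof}
The function $\psi=\psi_{j,\ve/2}$ belongs to $V_\ve$, vanishes outside
$\Pi_j$, equals $\gamma_\ve/\ve^2$ on $\omega_j$, and satisfies
$\|\psi\|_2\le C\ve$. Take $v=\psi$ in \eqref{weak} and use \eqref{log}. With
$m_j=m_{j,\ve/2}(w^\ve)$ we obtain
\[
 |w^\ve_j+\gamma_\ve d_j-m_j|
 =\frac1{2\pi}\Bigl|\int(\sigma-w^\ve)\psi\Bigr|
 \le C\ve\,\|\sigma-w^\ve\|_{L^2(\Pi_j)} .
\]
The Poincar\'e and trace inequalities, rescaled from the unit square, give
$\|w^\ve-m_j\|_{L^2(\Pi_j)}\le C\ve\|\nabla w^\ve\|_{L^2(\Pi_j)}$. Hence
\[
 \|z^\ve-w^\ve\|_{L^2(\Pi_j)}\le C\ve^2\|\sigma-w^\ve\|_{L^2(\Pi_j)}
 +C\ve\|\nabla w^\ve\|_{L^2(\Pi_j)} .
\]
Now square and sum over $j$.
\end{proof}

\begin{lemma}\label{L:limit}
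Suppose that $\|w^\ve\|\le C$ and $D^\ve\wto D$ weakly in $L^2(\Omega)$. Then
$\zeta^\ve\wto D$ as distributions, and both $w^\ve$ and $z^\ve$ converge to
$w[D]$ strongly in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ with $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$
for $|x|\ge2$. Given $\phi\in C_0^\infty(\Omega)$, let
\[
 \phi^\ve=\phi+\sum_j\bigl(\phi(a_j)-\phi\bigr)\,
 \chi\bigl((x-a_j)/\rho\bigr)\in V_\ve .
\]
The difference $\phi^\ve-\phi$ is bounded in $C^1$ and is supported in a set
of measure $O(\rho^2/\ve^2)$. So $\phi^\ve\to\phi$ in $H^1$. Clearly
$\hat\phi^\ve\to\phi$ in $L^2$, and therefore
\[
 \ve^2\sum_j d_j\phi(a_j)=\int D^\ve\hat\phi^\ve\to\int D\phi .
\]
Taking $v=\phi^\ve$ in \eqref{weak}, we see that every weak $H^1$ limit point
of $w^\ve$ equals $w[D]$. By Rellich's theorem $w^\ve\to w[D]$ in $L^2$. The
same holds for $z^\ve$, by Lemma \ref{L:flux} and because
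$|\Omega\setminus Q_\ve|\to0$.
\end{proof}

\section{Limiting vorticity via variations of a single degree}

Let $\Phi$ be the convex piecewise linear interpolation of $k\mapsto k^2$,
$k\in\Z$. Explicitly, $\Phi(t)=(2k+1)|t|-k-k^2$ for $k\le|t|<k+1$,
$k=0,1,\dots$. The limit functional of \cite{BR} is
\[
 E_0(T)=\frac12\|w[T]\|^2+\pi\gamma\int\Phi(T),\qquad T\in L^2(\Omega);
\]
the homogenized magnetic field $\bar h$ of that paper is $\sigma-w[T]$.

Let $N(s)$ be the convex hull of the integers nearest to $s\in\R$:
\[
 N(s)=\{k\}\ \text{ if }|s-k|<\tfrac12,\qquad
 N(s)=[k-1,k]\ \text{ if }s=k-\tfrac12\qquad(k\in\Z).
\]
Since $\Phi$ has slope $2k-1$ on $[k-1,k]$,
\begin{equation}\label{support}
 t\in N(s)\quad\Longrightarrow\quad
 \Phi(t')\ge\Phi(t)+2s\,(t'-t)\quad\forall t'\in\R .
\end{equation}

\subsection{Bound on the field in a hole}

Call a tuple $d$ \emph{stable} if $E_\ve$ does not decrease when any single
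$d_j$ is replaced by $d_j+1$ or by $d_j-1$. Minimizers are stable.

\begin{lemma}\label{L:flip}
Let $R=\operatorname{diam}\Omega$. If $d$ is stable, then
\begin{equation}\label{hole}
 |w^\ve_j|\le\tfrac12(\gamma+\ve^2\log R)\qquad\text{for all }j.
\end{equation}
Moreover, $\|w^\ve\|+\|D^\ve\|_2\le C$.
\end{lemma}

\begin{proof}
Fix $j$ and define $g\in V_\ve$ by $\langle g,v\rangle=2\pi\ve^2v_j$ for all
$v\in V_\ve$. By \eqref{weak}, replacing $d_j$ by $d_j\pm1$ replaces $w^\ve$
by $w^\ve\mp g$. Stability therefore gives
\[
 0\le\|w^\ve\mp g\|^2-\|w^\ve\|^2=2\pi\ve^2\,(g_j\mp2w^\ve_j),
\]
that is, $2|w^\ve_j|\le g_j$. Since $m_{j,R}(g)=0$, identity \eqref{log} and
the Cauchy-Schwarz inequality yield
\[
 (2\pi g_j)^2\le\|g\|^2\int_{\R^2}|\nabla\psi_{j,R}|^2
 =2\pi\ve^2g_j\cdot2\pi\log(R/\rho).
\]
Thus $g_j\le\ve^2\log(R/\rho)=\gamma+\ve^2\log R$, which proves \eqref{hole}.

By \eqref{hole} and Lemma \ref{L:flux},
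$\gamma_\ve\|D^\ve\|_2=\|z^\ve-\hat w^\ve\|_2\le C(1+\|w^\ve\|)$. Taking
$v=w^\ve$ in \eqref{weak} and using \eqref{hole} again, we get
$\|w^\ve\|^2\le C(\|w^\ve\|+\|D^\ve\|_2)\le C(1+\|w^\ve\|)$. The last
assertion follows.
\end{proof}

\subsection{Homogenization theorem}

We can now prove the main homogenization result \cite[Theorem 3.3]{BR}, for
all stable tuples.

\begin{theorem}[homogenized vorticity]\label{T:main}
The functional $E_0$ has a unique minimizer $D$ in $L^2(\Omega)$. For each
$\ve$ let $\{d_j\}$ be the degrees of a minimizer of \eqref{F}, or any other
stable tuple. Then
\[
 \ve^2\sum_jd_j\,\delta_{a_j}\wto D
 \quad\text{as distributions when }\ve\to0 .
\]
Moreover, $(w[D],D)$ is the unique solution in
$H^1_0(\Omega)\times L^2(\Omega)$ of
\begin{equation}\label{system}
 -\Delta w+w+2\pi D=\sigma,\qquad D\in N(w/\gamma)\quad\text{a.e. in }\Omega .
\end{equation}
\end{theorem}

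\begin{proof}
By Lemmas \ref{L:flip} and \ref{L:limit}, every sequence $\ve\to0$ has a
subsequence $\ve_n$ along which $D^\ve\wto D$ in $L^2$ for some $D$,
$\zeta^\ve\wto D$, and $z^\ve\to w:=w[D]$ almost everywhere. Since
$z^\ve-\gamma_\ve D^\ve=\hat w^\ve$, the bound \eqref{hole} gives
\[
 \limsup_{n\to\infty}\bigl|D^{\ve_n}(x)-w(x)/\gamma\bigr|\le\tfrac12
 \qquad\text{for a.e. }x .
\]
But $D^{\ve_n}(x)$ is an integer, so it lies in $N(w(x)/\gamma)$ for all
large $n$. Thus the sets
\[
 G_m=\{x:\ D^{\ve_n}(x)\in N(w(x)/\gamma)\text{ for all }n\ge m\}
\]
exhaust $\Omega$ up to a null set. The condition ``$T\in N(w/\gamma)$ a.e.\
on $G_m$'' defines a closed convex set of functions $T\in L^2$, so it passes
to the weak limit $D$. Hence $(w,D)$ solves \eqref{system}.

Now let $(w,D)$ be any solution of \eqref{system}, and let $T\in L^2(\Omega)$.
We have $\langle w[T]-w,w\rangle=-2\pi\int w\,(T-D)$, while \eqref{support}
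gives $\pi\gamma\int(\Phi(T)-\Phi(D))\ge2\pi\int w\,(T-D)$. Adding these,
\[
 E_0(T)-E_0(D)\ge\tfrac12\|w[T]-w\|^2 .
\]
The right-hand side is positive unless $T=D$. So $D$ is the unique minimizer
of $E_0$. In particular, the solution of \eqref{system} is unique, and the
limit does not depend on the subsequence.
\end{proof}

\begin{remark}
The proof also gives the local proportion of holes of each degree $k$. The
function $\lambda_k(t)=(1-|t-k|)_+$ is affine on every $N(s)$, and
$\lambda_k(D^\ve)$ is the indicator of $\{D^\ve=k\}$. Passing to the limit on
each $G_m$, we see that this indicator converges weakly to
$(1-|D-k|)_+$. These are the probabilities $\mu_k$ of \cite{BR}.
\end{remark}

\subsection{$\Gamma$-convergence theorem}

The following statement is \cite[Theorem 3.2]{BR}. It is not used elsewhere
in this paper. The rounding procedure in its proof is the one known in
statistics as systematic sampling \cite{Ma}.

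\begin{theorem}\label{T:Gamma}
The functionals $\tilde E_\ve$ $\Gamma$-converge to $E_0$. More precisely,
$\tilde E_\ve(d)$ is bounded along a sequence of tuples if and only if
$\ve^2\sum d_j^2$ is bounded, and for every $D\in L^2(\Omega)$:
\begin{itemize}
\item[(i)] if $\zeta^\ve\wto D$, then $\liminf\tilde E_\ve(d)\ge E_0(D)$;
\item[(ii)] there are tuples with $\zeta^\ve\wto D$ and
$\limsup\tilde E_\ve(d)\le E_0(D)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $v=w^\ve$ in \eqref{weak} and substitute
$\hat w^\ve=z^\ve-\gamma_\ve D^\ve$:
\[
 \|w^\ve\|^2-2\pi\gamma_\ve\|D^\ve\|_2^2=\sigma\int w^\ve-2\pi\int D^\ve z^\ve .
\]
By Lemma \ref{L:flux} the right-hand side is at most
$C(1+\|w^\ve\|)(1+\|D^\ve\|_2)$ in absolute value. This proves the claim about
boundedness. If $D^\ve\wto D$ in $L^2$, then by Lemma \ref{L:limit} the
right-hand side tends to $\int(\sigma-2\pi D)w[D]=\|w[D]\|^2$. Since $D^\ve$
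is integer-valued, we conclude that
\begin{equation}\label{expansion}
 \tilde E_\ve(d)=\frac12\|w[D]\|^2+\pi\gamma\int\Phi(D^\ve)+o(1).
\end{equation}

(i) We may pass to a subsequence that realizes the lower limit, assumed
finite, and along which $D^\ve$ converges weakly. By Lemma \ref{L:limit} its
limit is $D$. The functional $T\mapsto\int\Phi(T)$ is convex and continuous
on $L^2$, hence weakly lower semicontinuous, and \eqref{expansion} gives (i).

(ii) Number the cells row by row, from left to right. Let $\tau_j$ be the mean
of $D$ over $\Pi_j$, and let $S_j=\tau_1+\dots+\tau_j$, $S_0=0$. For
$\theta\in[0,1)$ put
\[
 d_j=\lfloor S_j+\theta\rfloor-\lfloor S_{j-1}+\theta\rfloor
 \in\{\lfloor\tau_j\rfloor,\lfloor\tau_j\rfloor+1\}.
\]
The average of $d_j$ over $\theta$ is $\tau_j$. As $\Phi$ is affine between
the two possible values, the average of $\Phi(d_j)$ is $\Phi(\tau_j)$. So for
some $\theta=\theta_\ve$ we have, by Jensen's inequality,
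\[
 \int\Phi(D^\ve)\le\ve^2\sum_j\Phi(\tau_j)\le\int\Phi(D).
\]
By \eqref{expansion} and Lemma \ref{L:limit}, it remains to check that
$D^\ve\wto D$ in $L^2$. The step function $T^\ve$ with values $\tau_j$
converges to $D$ in $L^2$. Any sum of $d_j-\tau_j$ over consecutive indices
telescopes, and has absolute value less than $1$. A fixed rectangle
$K\subset\Omega$ with sides parallel to the lattice meets $O(1/\ve)$ rows,
and its boundary meets $O(1/\ve)$ cells. Hence $\int_K(D^\ve-T^\ve)=O(\ve)$.
Since $|D^\ve-T^\ve|\le1$, it follows that $D^\ve-T^\ve\wto0$.
\end{proof}

\section{Analysis of the limit problem via the maximum principle.
Hierarchy of multiplicities}

Let $(w_\sigma,D_\sigma)$ be the solution of \eqref{system}; for $\sigma=0$ we
take the solution $(0,0)$. By interior regularity, $w_\sigma$ belongs to
$H^2_{loc}(\Omega)$ and is continuous. Statements about $D_\sigma$ are
understood almost everywhere. Put
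\[
 t_k=(k-\tfrac12)\gamma,\qquad s_k=2\pi k+t_k,\qquad
 \Omega_k(\sigma)=\{x\in\Omega:\ w_\sigma(x)\ge t_k\}.
\]
The inclusion in \eqref{system} says that
\begin{equation}\label{rule}
 D_\sigma=k\ \text{ where }t_k<w_\sigma<t_{k+1},\qquad
 k-1\le D_\sigma\le k\ \text{ where }w_\sigma=t_k .
\end{equation}

We use two standard facts about a function $v\in H^1_0(\Omega)$ with
$\Delta v\in L^2(\Omega)$. First, $\Delta v=0$ a.e.\ on each level set of $v$,
because the gradient of a Sobolev function vanishes a.e.\ on its level sets
\cite[Lemma 7.7]{GT}. Second, for a constant $c\ge0$,
\begin{equation}\label{MP}
 -\Delta v+v\le c\ \text{ on }\{v>c\}\quad\Longrightarrow\quad
 v\le c\ \text{ in }\Omega ,
\end{equation}
as one sees by testing with $(v-c)_+$.

\begin{lemma}\label{L:mono}
Let $0\le\sigma<\sigma'$ and $k\ge1$.
\begin{itemize}
\item[(a)] $0\le w_{\sigma'}-w_\sigma\le\sigma'-\sigma$ and
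$D_\sigma\le D_{\sigma'}$. In particular, $0\le w_\sigma\le\sigma$.
\item[(b)] If $\sigma\le s_k$, then $w_\sigma\le t_k$.
\item[(c)] $D_\sigma=k+(\sigma-s_k)/(2\pi)$ on $\{w_\sigma=t_k\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $v=w_{\sigma'}-w_\sigma$ satisfies
$-\Delta v+v=\sigma'-\sigma-2\pi(D_{\sigma'}-D_\sigma)$. By \eqref{rule},
$D_{\sigma'}\ge D_\sigma$ where $v>0$, and $D_{\sigma'}\le D_\sigma$ where
$v<0$. Apply \eqref{MP} to $-v$ with $c=0$, and to $v$ with
$c=\sigma'-\sigma$. This gives the bounds on $v$. On $\{v=0\}$ the equation
reduces to $2\pi(D_{\sigma'}-D_\sigma)=\sigma'-\sigma>0$.

(b) On $\{w_\sigma>t_k\}$ we have $\sigma-2\pi D_\sigma\le s_k-2\pi k=t_k$.
Apply \eqref{MP} with $c=t_k$.

(c) On this level set the equation reduces to $t_k+2\pi D_\sigma=\sigma$.
\end{proof}

Define the critical fields by
\[
 \sigma_j=\sup\{\sigma\ge0:\ D_\sigma\le j-1\text{ in }\Omega\},
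 \qquad j=1,2,\dots
\]
The hierarchy of multiplicities \cite[Theorem 4.2]{BR} now follows for all $j$
at once.

\begin{theorem}\label{T:nested}
The numbers $\sigma_j=\sigma_j(\gamma,\Omega)$ are finite, positive and
strictly increasing, and $D_\sigma=0$ for $\sigma<\sigma_1$. If
$\sigma_j<\sigma<\sigma_{j+1}$, then the sets
$\Omega=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_j$ are strictly
nested, $|\Omega_j|>0$, and
\[
 D_\sigma=k\quad\text{in }\Omega_k\setminus\Omega_{k+1},\qquad k=0,\dots,j-1.
\]
In the innermost set $\Omega_j$:
\begin{itemize}
\item[(i)] if $\sigma<2\pi j+(j-\frac12)\gamma$, then $D_\sigma$ equals the
constant $(\sigma-t_j)/(2\pi)$, and $j-1<D_\sigma<j$;
\item[(ii)] otherwise $D_\sigma=j$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{L:mono}(a) and \eqref{rule} show that
\begin{align}
 \sigma<\sigma_j\ &\Longrightarrow\ 0\le D_\sigma\le j-1
 \text{ and }0\le w_\sigma\le t_j,\label{below}\\
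 \sigma>\sigma_j\ &\Longrightarrow\ D_\sigma>j-1
 \text{ on a subset of $\Omega_j(\sigma)$ of positive measure}.\label{above}
\end{align}
Fix $\phi\in C_0^\infty(\Omega)$ with $\int\phi=1$. Then
$\sigma=\int w_\sigma(\phi-\Delta\phi)+2\pi\int D_\sigma\phi$, which by
\eqref{below} stays bounded for $\sigma<\sigma_j$. Hence $\sigma_j<\infty$.
Since $w_\sigma\le\sigma$, we have $\sigma_1\ge t_1>0$. If $\sigma<\sigma_j$
and $\sigma'>\sigma_{j+1}$, then at a point of $\Omega_{j+1}(\sigma')$ we have
$\gamma\le w_{\sigma'}-w_\sigma\le\sigma'-\sigma$. Hence
$\sigma_{j+1}\ge\sigma_j+\gamma$.

Let $\sigma_j<\sigma<\sigma_{j+1}$. By \eqref{above}, $|\Omega_j|>0$. The
continuous function $w_\sigma$ has infimum $0$, being a nonnegative element of
$H^1_0(\Omega)$, so it takes every value in $(0,t_j]$. Thus for $0\le k<j$ the
open set $\{t_k<w_\sigma<t_{k+1}\}$ is nonempty, and $D_\sigma=k$ there. It
differs from $\Omega_k\setminus\Omega_{k+1}$ only by $\{w_\sigma=t_k\}$, which
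is a null set. Indeed, this set is empty for $k=0$. For $1\le k<j$, part (b)
of Lemma \ref{L:mono} forces $\sigma>s_k$. Part (c) then gives $D_\sigma>k$ on
this set, whereas \eqref{rule} gives $D_\sigma\le k$.

If $\sigma<s_j$, then $\Omega_j=\{w_\sigma=t_j\}$ by (b). By (c), $D_\sigma$
equals the constant $(\sigma-t_j)/(2\pi)<j$ there, and this constant exceeds
$j-1$ by \eqref{above}. If $\sigma\ge s_j$, then $D_\sigma\ge j$ on $\Omega_j$
by (c) and \eqref{rule}, while $D_\sigma\le j$ because $\sigma<\sigma_{j+1}$.
\end{proof}

\begin{remark}
By Lemma \ref{L:mono}(a), the sets $\Omega_k(\sigma)$ grow with $\sigma$. Let
$w_*\in H^1_0(\Omega)$ solve $-\Delta w_*+w_*=1$. Then $D_\sigma=0$ exactly
when $(\sigma w_*,0)$ solves \eqref{system}. So
$\sigma_1=\gamma/(2\sup w_*)$, which is the first critical value found in
\cite{BR}.
\end{remark}

\section{Appendix}

We verify that \eqref{E} is the minimum of $F_\ve$ for given degrees $d$.
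Write $\nabla^\perp=(-\partial_2,\partial_1)$. A field
$X\in L^2(\Omega_\ve;\R^2)$ has the form $\operatorname{Im}(\bar u\nabla u)$,
with $u\in H^1(\Omega_\ve;S^1)$ of degrees $d$, exactly when it is curl-free
and has circulation $2\pi d_j$ around each $\omega_j$. Equivalently,
\begin{equation}\label{circ}
 \int_{\Omega_\ve}X\cdot\nabla^\perp v=-2\pi\sum_jd_jv_j
 \qquad\forall v\in V_\ve .
\end{equation}
In that case $|\nabla u-iAu|=|X-A|$. Let $f=h^\ve-h_{ext}\in V_\ve$. By
\eqref{London}, \eqref{circ} and an integration by parts,
\[
 \|f\|^2=2\pi\sum_jd_jf_j-h_{ext}\int f
 =\int_{\Omega_\ve}(A-X)\cdot\nabla^\perp f+\int(\curl A-h_{ext})f
 \le\sqrt{2F_\ve(u,A)}\,\|f\|.
\]
Hence $F_\ve(u,A)\ge\frac12\|f\|^2=E_\ve(d)$.

Conversely, choose $A\in H^1(\Omega;\R^2)$ with $\curl A=h^\ve$, for instance
by means of the logarithmic potential of $h^\ve\mathbf 1_\Omega$. By
\eqref{London}, the field $X=A-\nabla^\perp h^\ve$ satisfies \eqref{circ}. The
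corresponding map $u$ has degrees $d$, and $F_\ve(u,A)=E_\ve(d)$.

\end{document}
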